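\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\calR}{\mathcal R}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathsf d}
\newcommand{\sfb}{\mathsf b}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Competitive erosion and an obstacle problem]{Competitive erosion\\ and a discrete obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a finite graph with blue and red sites. Blue and red random walks are released in turn from sources $\mu$ and $\nu$, and each captures the first site of the opposite color that it meets. It has been predicted that in equilibrium the colors separate along a level set of the solution to $-\Delta g=\mu-\nu$. For a planar domain this is Propp's conjecture that the interface is a conformally invariant curve. We prove a quantitative form of the prediction on every finite graph: with the level normalized to zero,
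\[
\E\sum_{x\ \mathrm{misplaced}}|g(x)|\le \frac R2,
\]
where $R$ is the maximal effective resistance. For a domain with analytic boundary, mesh $1/n$ and two point sources, we show that with high probability every site more than $C\log^{3/2}n$ lattice spacings from the conjectured curve has the predicted color. Earlier work on such domains needed spread-out sources and allowed $o(n^2)$ misplaced sites. On the two-dimensional cylinder, the mean displacement of the interface is shown to be of exact order $\sqrt{\log n}$. The proofs rest on a monotonicity inequality for the occupation measures of the walks and on a recursion over a family of obstacle problems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}
We consider competitive erosion on a finite connected graph $(V,E)$. The data are two probability measures $\mu,\nu$ on $V$, called the sources, and an integer $1\le k<|V|$. The state is a set $B\subset V$ of $k$ blue sites, the remaining sites being red. A step of the chain $(B_t)$ has two halves.
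\begin{itemize}
\item A simple random walk started from $\mu$ runs until it is at a red site $X$, possibly at time $0$. This site turns blue, giving $B^+=B\cup\{X\}$.
\item An independent simple random walk started from $\nu$ runs until it is at a site $Y\in B^+$. This site turns red, and the new state is $B^+\sm\{Y\}$.
\end{itemize}
Throughout, $\pi$ is any stationary law of the chain, and $\PP_\pi$, $\E_\pi$ refer to a step started from $B\sim\pi$.

Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, and let $g$ solve
\begin{equation}\label{g}
-\Delta g=\mu-\nu.
\end{equation}
Let $B^*$ be a set of $k$ sites on which $g$ takes its $k$ largest values. We choose the additive constant in $g$ so that $g\ge0$ on $B^*$ and $g\le0$ off $B^*$. The sites of the symmetric difference $B\triangle B^*$ are called \emph{misplaced}, and we set
\[
W(B)=\sum_{x\in B\triangle B^*}|g(x)|.
\]
Denote by $\calR(x,y)$ the effective resistance between $x$ and $y$. Let $R$ be an upper bound on all these resistances, and $\kappa$ an upper bound on the degrees.

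For the tail estimate we need the sources to lie away from the predicted interface, and a bound on the increments of $g$ near it.

\begin{assumption}[Sources and increments]\label{assn}
The numbers $H>0$ and $\gamma\in(0,1]$ have the following properties.
\\ (i) $\mu$ is supported in $\{g>H\}$ and $\nu$ in $\{g<-H\}$.
\\ (ii) $|g(x)-g(y)|\le\gamma$ for every edge $xy$ such that the closed interval with endpoints $g(x),g(y)$ meets $[-H,H]$.
\end{assumption}

\begin{theorem}\label{th1}
(a) For every graph, every pair of sources and every $k$,
\[
\E_\pi W(B)\le R/2.
\]
(b) Let Assumption \ref{assn} hold. There are $C,c>0$, depending only on $\kappa$, such that for $\gamma\sqrt R\le s\le H$,
\[
\E_\pi\,\#\{x\in B\triangle B^*:|g(x)|\ge s\}
\le C\,\frac{\sqrt R}{\gamma}\,\exp\Big(-\frac{c\,s}{\gamma\sqrt R}\Big).
\]
\end{theorem}

We now specialize to the plane. Let $D$ be the interior of an analytic Jordan curve, $z_+\ne z_-$ two points of $\partial D$, and $\alpha\in(0,1)$. Let $F=\xi+i\psi$ map $D$ conformally onto the strip $\{0<\operatorname{Im}z<1\}$, with $\xi\to\pm\infty$ at $z_\pm$. Normalize $F$ so that $D_+=\{\xi>0\}$ has area $\alpha|D|$, and put
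\[
D_-=\{\xi<0\},\qquad \Gamma=\{\xi=0\}.
\]
When $D$ is a disc, $\Gamma$ is a circular arc orthogonal to the boundary. In general it is the conformal image of such an arc.

Let $V_n=D\cap n^{-1}\Z^2$, with edges between sites at distance $1/n$, and let $k=\lfloor\alpha|V_n|\rfloor$. Among the sites with fewer than four neighbors, let $z^n_\pm$ be one closest to $z_\pm$. Take $\mu=\delta_{z^n_+}$ and $\nu=\delta_{z^n_-}$.

\begin{theorem}\label{th2}
For every $p>0$ there is $A<\infty$ such that, for all large $n$, the following has $\pi$-probability at least $1-n^{-p}$. Every site $x\in V_n$ with
\[
\dist(x,\Gamma)\ge A\,n^{-1}\log^{3/2}n
\]
is blue if $x\in D_+$ and red if $x\in D_-$.
\end{theorem}

\subsection{Related work}
Competitive erosion was introduced by Propp as a two-color relative of internal diffusion limited aggregation (IDLA) \cite{LBG}, and he conjectured its conformal invariance. Ganguly, Levine, Peres and Propp \cite{GLPP} formulated the level set prediction as a heuristic for general graphs. They proved it on the $n\times n$ cylinder, where they showed that with high probability no site at distance $\varepsilon n$ from the predicted line is misplaced.

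The closest earlier result is that of Ganguly and Peres \cite{GP}, who established conformal invariance in smooth planar domains in the following form. The point sources are replaced by uniform measures on discs, whose radius is sent to zero after $n\to\infty$. Moreover, a vanishing fraction of the sites, located anywhere in the domain, may have the wrong color. Both \cite{GLPP} and \cite{GP} study the drift of the linear functional $\sum_{x\in B}g(x)$ by means of electrical flows. The process on $\Z$ with a common source behaves quite differently; see \cite{GLS}.

To our knowledge, four questions were left open: point sources, the absence of stray sites in a general domain, the size of the fluctuations, and general graphs. These are the subject of Theorems \ref{th1} and \ref{th2} and of Proposition \ref{prop-sharp} below. For IDLA, logarithmic fluctuation bounds are known \cite{AG,JLS}. Their proofs use the fact that the cluster only grows, whereas here a site changes color again and again.

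The idea from which we start is taken from the work of Atar, Mytnik and Wolansky \cite{AMW} on trimmed branching random walk (see also \cite{AMS}). Their limit equation contains a removal measure $\beta$ about which little is known, except that it lives where the density $u$ is maximal. This support condition alone gives $\lan\beta-\beta',u-u'\ran\ge0$ for any two solutions. The removal term can therefore be discarded from quadratic comparison estimates, with no information on the free boundary.

Competitive erosion has the same structure. The mean change of $\sigma=1_B$ in one step is
\begin{equation}\label{hs}
\mu-\nu+\Delta p,\qquad\text{where $p\ge0$ on $\{\sigma=1\}$ and $p\le0$ on $\{\sigma=0\}$}.
\end{equation}
Here $p$ is the difference of the mean occupation densities of the two walks. It depends on $B$ in a complicated way, but its sign makes it monotone in $\sigma$. Since $p$ enters through $\Delta$, the quadratic form to use is the $H^{-1}$ norm, as in the classical treatment of nonlinear diffusions by Brezis \cite{Bre}. A signed density also underlies the analysis of two annihilating species in \cite{BQ}.

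Three other tools are borrowed. The obstacle problem of Section \ref{sec3} is that of the divisible sandpile of Levine and Peres \cite{LP}. The recursion over levels is modeled on De Giorgi's truncation method \cite{DG}. The planar estimates use the conjugate of an electric current, as in \cite{BSST}.

\subsection{Sketch of the proof}
In Section \ref{sec2} we compute the drift of the squared $H^{-1}$ distance from $1_B$ to $1_{B^*}$. The sources contribute $-2W(B)$, the term $p$ has a favorable sign, and the noise contributes $\calR(X,Y)$. This proves Theorem \ref{th1}(a).

That estimate does not exclude stray sites, because the noise is generated all along the interface. In Section \ref{sec3} we therefore replace $1_{B^*}$ by a moving target. It is obtained by sweeping the blue mass that lies beyond a given level of $g$ back into the red sites on the near side of that level. Monotonicity survives this change (Lemma \ref{lem-obs} and \eqref{src}). One part of the noise is canceled by the drift. The rest is felt only when a walk crosses a strip of levels through blue sites or swept mass, and Lemma \ref{lem-cross} bounds the probability of this by the amount of misplaced mass. As a result, the expected number of blue sites beyond a level is halved each time the level moves by $C\gamma\sqrt R$ (Proposition \ref{prop-rec}).

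In Section \ref{sec4} we compare $g$ with $\xi$, up to the boundary of $D$, and deduce Theorem \ref{th2}. Section \ref{sec5} contains the lower bound on the cylinder.

\subsection{Examples and open problems}

\begin{example}[Cylinders]\label{ex}
Let $d\ge2$, $V=\Z_n^{d-1}\times\{0,\dots,n\}$ and $k=\lfloor\alpha|V|\rfloor$. Let $\mu$ and $\nu$ be uniform on the bottom and top layers. With $h=\lfloor k/n^{d-1}\rfloor$ we have
\[
g(x)=n^{1-d}(h-x_d).
\]
Assumption \ref{assn} holds with $\gamma=n^{1-d}$ and $H=cn\gamma$. By the standard resistance estimates for grids \cite[Chapter 2]{LyP}, we may take $R=C\log n$ if $d=2$ and $R=C$ if $d\ge3$.

Theorem \ref{th1} then gives $\E_\pi|B\triangle B^*|\le Cn^{d-1}\sqrt R$. It also shows that, with probability at least $1-n^{-p}$, every misplaced site satisfies
\[
|x_d-h|\le C_p\log^{3/2}n\quad(d=2),\qquad |x_d-h|\le C_p\log n\quad(d\ge3).
\]
\end{example}

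The case $d=2$ is the setting of \cite{GLPP}. There the averaged bounds cannot be improved.

\begin{proposition}\label{prop-sharp}
In Example \ref{ex} with $d=2$, as $n\to\infty$,
\[
\E_\pi W(B)\asymp\log n,\qquad \E_\pi|B\triangle B^*|\asymp n\sqrt{\log n}.
\]
\end{proposition}

We do not claim that the bound on the \emph{largest} displacement is optimal.

\begin{problem}
Can $\log^{3/2}n$ be replaced by $\log n$ in Theorem \ref{th2}, as the analogy with IDLA suggests?
\end{problem}

\begin{problem}
Do the stationary fluctuations about $\Gamma$ converge to a log-correlated Gaussian field?
\end{problem}

\section{From random walks to an energy inequality}\label{sec2}

This section proves Theorem \ref{th1}(a), in the form of an identity. Write $\lan f,f'\ran=\sum_xf(x)f'(x)$ and $\calE(\phi)=\lan\phi,-\Delta\phi\ran$. If $f$ sums to zero, let $\|f\|_*^2=\calE(\phi)$, where $-\Delta\phi=f$. Thus $\|\delta_x-\delta_y\|_*^2=\calR(x,y)$.

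For $U\subsetneq V$, let $G_U(x,y)$ be the expected number of visits to $y$, divided by $\deg y$, made by a walk from $x$ before it leaves $U$. This kernel is symmetric and vanishes unless $x,y\in U$. Since $G_U(x,x)$ is the resistance between $x$ and $V\sm U$,
\begin{equation}\label{green}
G_U(x,y)\le G_U(x,x)\le R.
\end{equation}
Write $G_U\lambda(y)=\sum_x\lambda(x)G_U(x,y)$. The first position $Z$ outside $U$ of a walk started from $\lambda$ has law $\lambda+\Delta G_U\lambda$. Equivalently,
\begin{equation}\label{dynkin}
\E\,\phi(Z)=\lan\lambda,\phi\ran+\lan G_U\lambda,\Delta\phi\ran .
\end{equation}
The occupation densities of the blue and red walks are
\[
u=G_B\mu,\qquad v=G_{V\sm B^+}\nu .
\]
Let $K$ be the set of functions $\sigma:V\to[0,1]$ that sum to $k$.

\begin{lemma}[Monotonicity]\label{lem-mon}
Let $\sigma\in K$, $f=1_B-\sigma$ and $-\Delta\phi=f$. Then
\[
\E[\phi(X)-\phi(Y)\mid B]=\lan g,f\ran-\E[\lan u-v,f\ran\mid B],
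\]
and $\lan u-v,f\ran=\lan u,1-\sigma\ran+\lan v,\sigma\ran\ge0$.
\end{lemma}

\begin{proof}
By \eqref{dynkin},
\[
\E[\phi(X)\mid B]=\lan\mu,\phi\ran-\lan u,f\ran,\qquad
\E[\phi(Y)\mid B,X]=\lan\nu,\phi\ran-\lan v,f\ran .
\]
By \eqref{g}, $\lan\mu-\nu,\phi\ran=\lan g,f\ran$. The last assertion holds because $u$ vanishes off $B$ and $v$ vanishes on $B$.
\end{proof}

Part (b) of the next result is not used later. It shows that the whole trajectory follows a deterministic scheme for \eqref{hs}.

\begin{proposition}\label{prop-id}
(a) One has
\begin{equation}\label{id}
\E_\pi\big[W(B)+\lan u,1_{V\sm B^*}\ran+\lan v,1_{B^*}\ran\big]=\tfrac12\,\E_\pi\calR(X,Y).
\end{equation}
In particular, Theorem \ref{th1}(a) holds.
\\ (b) Fix $B_0$ and let $\sigma_0=1_{B_0}$. Let $\sigma_{t+1}$ be the point of $K$ closest to $\sigma_t+\mu-\nu$ in the norm $\|\cdot\|_*$. Then $\E\|1_{B_t}-\sigma_t\|_*^2\le4Rt$ for all $t$.
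\end{proposition}

\begin{proof}
(a) Take $\sigma=1_{B^*}$ in Lemma \ref{lem-mon}, so that $\lan g,f\ran=-W(B)$. In one step, $\|f\|_*^2$ changes by
\[
\|f+\delta_X-\delta_Y\|_*^2-\|f\|_*^2=2(\phi(X)-\phi(Y))+\calR(X,Y).
\]
Under $\PP_\pi$ this change has mean zero.

(b) Let $f=1_{B_t}-\sigma_t$, $-\Delta\phi=f$ and $\zeta=\delta_X-\delta_Y-\mu+\nu$. Projection onto the convex set $K$ is nonexpansive and fixes $1_{B_{t+1}}$. Hence $\|1_{B_{t+1}}-\sigma_{t+1}\|_*\le\|f+\zeta\|_*$. Lemma \ref{lem-mon} gives $\E[\lan\zeta,\phi\ran\mid B_t]\le0$, and $\|\zeta\|_*\le2\sqrt R$.
\end{proof}

\section{Estimates on misplaced sites}\label{sec3}

Here we prove Theorem \ref{th1}(b). Assumption \ref{assn} is in force, and constants depend only on $\kappa$. Until the final proof of the section, the normalization of $g$ is used only through the fact that $g\ge0$ at $k$ or more sites. Let $M=\lfloor H/\gamma\rfloor$ and, for integers $m\ge0$,
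\[
S_m=\{g>-m\gamma\},\qquad L_m=S_{m+1}\sm S_m,\qquad a_m=\E_\pi|B\sm S_m|.
\]
The sequence $a_m$ is nonincreasing, and the main step is to show that it decays geometrically.

\begin{proposition}\label{prop-rec}
Let $r=\lceil6\sqrt{\kappa R}\,\rceil$. Then $a_{m+r}\le\frac12a_{m-2r}$ for $2r\le m\le M$.
\end{proposition}

We first record some consequences of Assumption \ref{assn}. We have $\mu(S_0)=1$ and $\nu(S_M)=0$. For $0\le j\le M$, the increment of $g$ along an edge between $S_j$ and its complement is at most $\gamma$. So for $j<M$, a walk can leave $S_j$, or enter $S_{j+1}$, only by stepping to a site of $L_j$. In particular these layers are nonempty, and
\begin{equation}\label{size}
|S_m|\ge k+m-1,\qquad 1\le m\le M.
\end{equation}
We also have
\begin{equation}\label{bar}
\begin{aligned}
G_{S_j}\mu&\le g+(j+1)\gamma&&\text{on $S_j$}, &&0\le j\le M,\\
G_{V\sm S_{j+1}}\nu&\le -g-j\gamma&&\text{on $V\sm S_{j+1}$}, &&0\le j<M.
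\end{aligned}
\end{equation}
Indeed, in each line the two sides have the same Laplacian on the set indicated, and the right side is nonnegative on its outer boundary. The maximum principle applies.

\begin{lemma}\label{lem-cross}
Let $2\le r\le m\le M$, $\Sigma=S_m\sm S_{m-r}$ and $U\subset V$. Consider either a walk started from $\mu$ and run until it leaves $S_m$, or a walk started from $\nu$ and run until it enters $S_{m-r}$. The probability that it visits at most one site of $\Sigma\sm U$ is at most
\[
\frac{2\kappa\gamma}{r-1}\,|U\cap\Sigma|.
\]
\end{lemma}

\begin{proof}
For $m-r\le j<m$, let $Z_j$ be the position at which the walk first leaves $S_j$ (in the first case) or first enters $S_{j+1}$ (in the second). Then $Z_j\in L_j$, so these are $r$ distinct sites of $\Sigma$.

For $x\in L_j$, the probability that $Z_j=x$ is the sum of the corresponding Green function in \eqref{bar} over the neighbors of $x$. By \eqref{bar}, each term is at most $2\gamma$. Hence the expected number of $j$ with $Z_j\in U$ is at most $2\kappa\gamma|U\cap\Sigma|$. On the event in question this number is at least $r-1$, and Markov's inequality completes the proof.
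\end{proof}

If $X\notin S_m$, the blue walk stays in $B$ until it leaves $S_m$. Also, $X$ and $Y$ have the same law under $\PP_\pi$, because $1_B$ and $1_B+\delta_X-\delta_Y$ have the same mean. Taking $U=B$ in the lemma, we obtain
\begin{equation}\label{q}
\PP_\pi(Y\notin S_m)=\PP_\pi(X\notin S_m)\le\frac{2\kappa\gamma}{r-1}\,a_{m-r},\qquad 2\le r\le m\le M.
\end{equation}

Next we introduce the obstacle problem. Fix $S\subsetneq V$. For $A\subset V$ with $|A|<|S|$, let
\begin{equation}\label{Psi}
\Psi(A)=\max_{\phi\ge0}\Big\{\lan1_A-1_S,\phi\ran-\tfrac12\calE(\phi)\Big\}.
\end{equation}
Subtracting a positive constant from $\phi$ increases the expression in braces, and $\calE$ is coercive on nonnegative functions that have a zero. So the maximum is attained, and every maximizer has a zero.

\begin{lemma}\label{lem-obs}
(a) The maximizer $\phi_A$ is unique. The function $\rho_A=1_A+\Delta\phi_A$ sums to $|A|$ and satisfies
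\[
1_{A\cap S}\le\rho_A\le1_S,\qquad \rho_A=1_S\ \text{ on }\{\phi_A>0\}.
\]
(b) Let $x\notin A$ and $A'=A\cup\{x\}$, with $|A'|<|S|$. Then $\phi_A\le\phi_{A'}$, $\rho_A\le\rho_{A'}$, and
\begin{equation}\label{conv}
\phi_A(x)\le\Psi(A')-\Psi(A)\le\phi_{A'}(x).
\end{equation}
(c) In the setting of (b), $\phi_{A'}(x)-\phi_A(x)\le R$. If $x\in S$, then with $P=\{\phi_{A'}>0\}$,
\[
\phi_{A'}(x)-\phi_A(x)\le\rho_A(x)\,G_P(x,x).
\]
\end{lemma}

\begin{proof}
The first order conditions in \eqref{Psi} say that $\rho_A\le1_S$, with equality where $\phi_A>0$. Where $\phi_A=0$ we have $\Delta\phi_A\ge0$, hence $\rho_A\ge1_A$. This gives the stated properties of $\rho_A$.

Let $A\subset A'$, and take any maximizers. On the set $\{\phi_A>\phi_{A'}\}$,
\[
\Delta\phi_A=1_S-1_A\ge1_S-1_{A'}\ge\Delta\phi_{A'}.
\]
This set is not all of $V$, since $\phi_A$ has a zero. By the maximum principle it is empty. Thus $\phi_A\le\phi_{A'}$, and the case $A=A'$ gives uniqueness.

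Where $\phi_{A'}>0$ we have $\rho_{A'}=1_S\ge\rho_A$. Elsewhere both potentials vanish, so $\Delta\phi_{A'}\ge\Delta\phi_A$, and again $\rho_{A'}\ge\rho_A$. To obtain \eqref{conv}, test $\Psi(A')$ with $\phi_A$ and $\Psi(A)$ with $\phi_{A'}$.

For (c), the function $w=\phi_{A'}-\phi_A$ vanishes off $P$, and
\[
-\Delta w=\delta_x-(\rho_{A'}-\rho_A)\le\big(1-\rho_{A'}(x)+\rho_A(x)\big)\delta_x .
\]
Hence $w(x)\le(1-\rho_{A'}(x)+\rho_A(x))G_P(x,x)$, which is at most $R$ by \eqref{green}. If $x\in S\cap P$ then $\rho_{A'}(x)=1$. If $x\notin P$ then $w(x)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rec}]
Every resistance between distinct sites is at least $1/\kappa$, so $r\ge6$. Take $S=S_m$ in \eqref{Psi}. By \eqref{size}, $|S|\ge k+2$, so $\Psi$ is defined at $B$ and at $B^+$. Write
\[
\phi=\phi_B,\qquad\rho=\rho_B,\qquad\phi^+=\phi_{B^+},\qquad P=\{\phi^+>0\},
\]
and
\[
U=\{\rho\ge1/2\},\qquad\Sigma=S_m\sm S_{m-r},\qquad N=|B\sm S|.
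\]
Until Step 4, probabilities and expectations are conditional on $B$. Thus $\phi$, $\rho$ and $U$ are fixed, while $\phi^+$ and $P$ depend on $X$.

\medskip\noindent Step 1: The swept mass.

By Lemma \ref{lem-obs}(a), $\rho=1$ on $B\cap S$, $\rho=0$ off $S$, and $\sum_{S\sm B}\rho=N$. Hence $B\cap S\subset U$ and
\[
|U\cap\Sigma|\le|B\cap\Sigma|+2N\le2|B\sm S_{m-r}|.
\]
The bound in Lemma \ref{lem-cross} is therefore at most
\[
q:=\frac{4\kappa\gamma}{r-1}\,|B\sm S_{m-r}|.
\]
The function $\rho_{B^+}-\rho$ is nonnegative and has total mass $1$. It exceeds $1/2$ at every site of $(P\cap S)\sm U$. Consequently
\begin{equation}\label{one}
\text{$P\cap S$ contains at most one site outside $U$.}
\end{equation}
Finally, $-\Delta\phi=1_B-\rho$ and \eqref{g} give
\begin{equation}\label{src}
\lan\mu-\nu,\phi\ran=\lan g+m\gamma,1_B-\rho\ran
=\sum_{B\sm S}(g+m\gamma)-\sum_{S\sm B}\rho\,(g+m\gamma).
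\end{equation}

\medskip\noindent Step 2: The blue walk.

By \eqref{conv}, $\Psi(B^+)-\Psi(B)\le\phi(X)+Q$, where $Q=\phi^+(X)-\phi(X)$. On $B$ we have $\Delta\phi=\rho-1\le0$, so \eqref{dynkin} gives $\E\phi(X)\le\lan\mu,\phi\ran$.

To estimate $Q$, let the blue walk continue after the time $\tau$ at which it reaches $X$, and let $\tau_S$ be its exit time from $S$. On $\{\tau\ge\tau_S\}$ we use $Q\le R$. On this event the walk stays in $B\cap S\subset U$ before $\tau_S$.

On $\{\tau<\tau_S\}$ we use $Q\le\rho(X)G_P(X,X)$. Split the visits counted by $G_P(X,X)$ into those made before and after the exit from $S$. By \eqref{green},
\[
G_P(X,X)\le G_S(X,X)+R\,\PP\big(\text{the walk stays in $P$ during $[\tau,\tau_S]$}\,\big|\,\mathcal F_\tau\big),
\]
where $\mathcal F_\tau$ is generated by the walk up to time $\tau$. If the walk does stay in $P$ during $[\tau,\tau_S]$, then by \eqref{one} it visits at most one site of $\Sigma\sm U$ before $\tau_S$.

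The two events that carry the factor $R$ are disjoint, and both are contained in the event of Lemma \ref{lem-cross}. Therefore
\[
\E Q\le Rq+\sum_{x\in S\sm B}\rho(x)\,\PP(X=x,\ \tau<\tau_S)\,G_S(x,x).
\]
The probability in this sum is at most the probability of hitting $x$ before leaving $S$, which equals $G_S\mu(x)/G_S(x,x)$. Using \eqref{bar}, we conclude that
\begin{equation}\label{blue}
\E[\Psi(B^+)-\Psi(B)]\le\lan\mu,\phi\ran+\sum_{S\sm B}\rho\,(g+m\gamma)+\gamma N+Rq.
\end{equation}

\medskip\noindent Step 3: The red walk.

Let $\mathcal A$ be the event that the red walk stays in $P$ up to and including the time at which it reaches $Y$. Apply Lemma \ref{lem-obs}(b),(c) with $A'=B^+$ and $x=Y$. This gives
\[
\Psi(B^+\sm\{Y\})-\Psi(B^+)\le-\max(\phi^+(Y)-R,0)\le(R-\phi^+(Y))\,1_{\mathcal A}.
\]
Stop the red walk at its first position outside $P\sm B^+$. The value of $\phi^+$ there is $\phi^+(Y)1_{\mathcal A}$. Off $B^+$ we have $\Delta\phi^+=\rho_{B^+}\ge0$. So by \eqref{dynkin},
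\[
\E[\phi^+(Y)1_{\mathcal A}\mid X]\ge\lan\nu,\phi^+\ran\ge\lan\nu,\phi\ran .
\]
On $\mathcal A\cap\{Y\in S_{m-r}\}$ the walk stays in $P$ until it enters $S_{m-r}$. By \eqref{one} and Lemma \ref{lem-cross}, this event has probability at most $q$. Hence
\begin{equation}\label{red}
\E[\Psi(B^+\sm\{Y\})-\Psi(B^+)]\le-\lan\nu,\phi\ran+Rq+R\,\PP(Y\notin S_{m-r}).
\end{equation}

\medskip\noindent Step 4: Stationarity.

Add \eqref{blue} and \eqref{red}, and insert \eqref{src}. The sums over $S\sm B$ cancel, and
\[
\sum_{B\sm S}(g+m\gamma)\le-r\gamma\,|B\sm S_{m+r}|.
\]
Now average over $B\sim\pi$. The mean change of $\Psi$ in a full step is zero. Using \eqref{q} at level $m-r$, we get
\[
r\gamma\,a_{m+r}\le\gamma a_m+\frac{8\kappa\gamma R}{r-1}\,a_{m-r}+\frac{2\kappa\gamma R}{r-1}\,a_{m-2r}.
\]
Since $r\ge6$ and $r(r-1)\ge30\kappa R$,
\[
a_{m+r}\le\Big(\frac1r+\frac{10\kappa R}{r(r-1)}\Big)a_{m-2r}\le\frac12\,a_{m-2r}.\qedhere
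\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(b)]
Let $r$ be as in Proposition \ref{prop-rec}, and let $m=\lfloor s/\gamma\rfloor$. If $m<2r$, then $s/(\gamma\sqrt R)\le C$. In this case part (a) suffices, as it bounds the expectation by $R/(2s)\le\sqrt R/(2\gamma)$.

Suppose that $m\ge2r$. Proposition \ref{prop-rec} gives $a_{r+3rj}\le2^{-j}a_r$ whenever $3rj\le M$. Together with \eqref{q} and $\gamma\le1$, this yields
\begin{equation}\label{plus}
\E_\pi|B^+\sm S_m|=a_m+\PP_\pi(X\notin S_m)\le Ca_{m-r}\le Ce^{-cm/r}a_r.
\end{equation}
By part (a), $a_r\le R/(2r\gamma)\le\sqrt R/\gamma$. Since $B\subset B^+$, this proves the required bound for misplaced blue sites.

For red sites, consider $\tilde B_t=V\sm B_t^+$. This is a stationary competitive erosion chain with the sources exchanged and with $|V|-k-1$ in place of $k$. Its intermediate state is $\tilde B_t^+=V\sm B_{t+1}$. The function $-g$ solves the corresponding equation \eqref{g}, satisfies Assumption \ref{assn}, and is nonnegative at $|V|-k$ or more sites. So \eqref{plus} applies to this chain. Because $\tilde B_t\subset V\sm B_t$, part (a) again gives $\tilde a_r\le\sqrt R/\gamma$. This bounds the number of misplaced red sites of $B_{t+1}$, whose law is $\pi$.
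\end{proof}

\section{From graph to planar domain}\label{sec4}

In this section the setting is that of Theorem \ref{th2}, $n$ is large, and constants may depend on $D$, $z_\pm$ and $\alpha$. What remains to be proved is deterministic.

\begin{proposition}\label{prop-pl}
(a) One may take $R=C\log n$.
\\ (b) $|g(x)-g(y)|\le C/n$ for every edge $xy$ with an endpoint in $\{|\xi|\le3\}$.
\\ (c) $|g-\xi|\le Cn^{-1}\log n$ on $V_n\cap\{|\xi|\le3\}$. Moreover, $g>1$ on $V_n\cap\{\xi>2\}$ and $g<-1$ on $V_n\cap\{\xi<-2\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th2}]
By (b) and (c), Assumption \ref{assn} holds with $H=1$ and $\gamma=C/n$. The derivative $F'$ does not vanish on $\overline\Gamma$, and $\Gamma$ meets $\partial D$ orthogonally. Hence $|\xi|\ge c\dist(\cdot,\Gamma)$ on $D$.

By (c), at each site considered in the theorem, $g$ has the sign of $\xi$ and $|g|\ge s:=cAn^{-1}\log^{3/2}n$. By (a) and Theorem \ref{th1}(b), the expected number of such sites that are misplaced is at most $Cn\sqrt{\log n}\,e^{-cA\log n}$. This is less than $n^{-p}$ if $A$ is large.
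\end{proof}

We prepare for the proof of the proposition. The domain satisfies uniform interior and exterior disc conditions. Consequently the graph is connected, $|z^n_\pm-z_\pm|\le C/n$, and every lattice point outside $D$ is joined to infinity through lattice points outside $D$. The bounded faces of the graph are therefore the lattice squares with all four corners in $V_n$.

Let $\Lambda\subset D$ be the set of centers of these squares, viewed as a subset of the dual lattice. Call a point of $\Lambda$ \emph{exposed} if one of its dual neighbors is not in $\Lambda$. Exposed points lie within $C/n$ of $\partial D$. Let $\Delta'$ be the four-neighbor Laplacian, acting on functions on $\Lambda$ extended by zero, and let $G'=(-\Delta')^{-1}$. Put
\[
\sfb(z)=\dist(z,\partial D)+1/n,\qquad \sd(z)=\dist(z,\{z_+,z_-\})+1/n.
\]

We use two standard facts about the square lattice \cite[Sections 1.6 and 1.7]{Law}. The first is the difference estimate: if $w$ is harmonic and $|w|\le1$ in a disc whose radius is $\ell$ lattice spacings, then its nearest-neighbor differences at the center are at most $C/\ell$. The second is that $G'(z,y)\le C_\varepsilon$ when $|z-y|\ge\varepsilon$, which follows by comparison with the Green function of a disc containing $D$.

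\begin{lemma}\label{lem-lip}
Fix $\varepsilon>0$. Suppose that $\Delta'w=0$ and $|w|\le1$ at all points of $\Lambda$ within distance $2\varepsilon$ of $z$. Then, within distance $\varepsilon$ of $z$, we have $|w|\le C_\varepsilon\sfb$, and the nearest-neighbor differences of $w$ are at most $C_\varepsilon/n$.
\end{lemma}

\begin{proof}
Let $y\in\Lambda$ with $|y-z|\le3\varepsilon/2$. For the first bound we may assume that $\sfb(y)<\varepsilon/8$. Let $y'$ be a point of $\partial D$ closest to $y$. Take an exterior disc touching $\partial D$ at $y'$, with center $y''$ and a fixed radius $\eta\le\varepsilon/16$. Consider
\[
\frac1{\eta-1/n}-\frac1{|\,\cdot\,-y''|}.
\]
On $D$, the continuum Laplacian of this function is negative and bounded away from zero. So for large $n$ the function is superharmonic on $\Lambda$ in the discrete sense. It is nonnegative on $\Lambda$ and its neighbors, and at least $c_\varepsilon$ at distance $\varepsilon/4$ or more from $y'$. The maximum principle in the disc of radius $\varepsilon/4$ about $y'$ gives $|w(y)|\le C_\varepsilon\sfb(y)$.

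This implies the bound on differences where $\sfb\le C/n$. Elsewhere, apply the difference estimate in a disc of radius $c\min(\sfb,\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pl}]
Step 1: Resistance.

Every site $x$ lies in a disc of fixed radius contained in $D$. Moving toward its center, we find a chain of $O(\log n)$ lattice squares in $V_n$, starting from $\{x\}$, whose sides grow geometrically up to order $n$. Any two such chains are joined by boundedly many further squares with sides of order $n$. The uniform measure on one square can be carried to that on the next by a unit flow of bounded energy, and each edge is used by boundedly many of these flows. Thomson's principle gives (a).

\medskip\noindent Step 2: The conjugate function.

The sites $z^n_\pm$ lie on the outer face. Join them to infinity by disjoint curves in that face which leave $\partial D$ along its outward normals at $z_\pm$. These curves cut the outer face into two parts. The increments of $g$ form a unit flow from $z_+^n$ to $z_-^n$. Hence there is a function $\psi_n$ on the faces, equal to $0$ and $1$ on the two outer parts, that satisfies the discrete Cauchy--Riemann equations with $g$. That is, the increment of $g$ along an edge equals the increment of $\psi_n$ across it.

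Since the flow is a gradient, $\psi_n$ is harmonic at every bounded face, and so $0\le\psi_n\le1$. At distance more than $C/n$ from $z_\pm$, the value of $\psi_n$ on the outer face equals the boundary value of $\psi$ on the nearby arc of $\partial D$.

Fix $\delta>0$ so small that $\sd\ge5\delta$ on $\{|\xi|\le4\}$. Apply Lemma \ref{lem-lip} in small discs to $\psi_n$ or to $1-\psi_n$. It shows that the increments of $\psi_n$, and hence those of $g$, are at most $C/n$ on $\{\sd\ge4\delta\}$. This proves (b).

\medskip\noindent Step 3: Comparison of $\psi_n$ and $\psi$.

The Riemann map of $D$ extends conformally to a neighborhood of $\overline D$. Up to an additive constant, $\pi F$ is the logarithm of a M\"obius transformation of this map. So $F$ extends across $\partial D\sm\{z_\pm\}$, and $|F^{(j)}|\le C_j\sd^{-j}$ for $j\ge1$, within $2/n$ of $D$ and outside the $C/n$-neighborhoods of $z_\pm$.

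Let $e=\psi_n-\psi$ on $\Lambda$, and $f=-\Delta'e$. By Taylor's formula,
\[
|f|\le C(n\sd)^{-1}\ \text{ at exposed points},\qquad |f|\le C(n\sd)^{-4}\ \text{ at the other points}.
\]
Where $n\sd\le C$, these bounds hold simply because $|e|\le1$.

Write $f=f_1+f_2+f_3$. Here $f_1$ is the restriction of $f$ to $\{\sd\le\delta\}$, while $f_2$ and $f_3$ are its restrictions to the remaining exposed and non-exposed points, respectively. We estimate the differences of each $G'f_i$.

Since $G'1\le Cn^2$, we have $|G'f_3|\le Cn^{-2}$.

The function $G'1_{\{\text{exposed}\}}$ is at most $1$, so $|G'f_2|\le C/n$. Also, $G'f_2$ is harmonic at non-exposed points. Its differences are therefore at most $C/(n^2\sfb)$.

Finally, let $\sd(z)\ge3\delta$. Then $G'(z,\cdot)$ is harmonic and bounded on $\Lambda\cap\{\sd\le2\delta\}$. By Lemma \ref{lem-lip}, $G'(z,y)\le C\sfb(y)\le C\sd(y)$ whenever $\sd(y)\le\delta$. Hence
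\[
|G'f_1(z)|\le\frac Cn\sum_{y\text{ exposed}}\frac1{n\sd(y)}+\frac Cn\sum_{y\in\Lambda}\frac1{(n\sd(y))^3}\le\frac{C\log n}n .
\]
A second use of Lemma \ref{lem-lip} bounds the differences of $G'f_1$ on $\{\sd\ge4\delta\}$ by $Cn^{-2}\log n$.

\medskip\noindent Step 4: Comparison of $g$ and $\xi$.

On $\{|\xi|\le4\}$, the pair $(\xi,\psi)$ satisfies the discrete Cauchy--Riemann equations up to $O(n^{-3})$. By Step 3, the increment of $g-\xi$ along an edge in this region is at most
\[
\frac{C\log n}{n^2}+\frac{C}{n^2\sfb}.
\]
For edges that border the outer face this follows instead from Step 2, since $\sfb\le C/n$ there.

Each site in $\{|\xi|\le3\}$ is joined to a common interior site by a path in $\{|\xi|\le4\}$ of length $O(n)$, along which $\sfb\ge cj/n$ at the $j$th step. Summing along such paths, we find a constant $c_n$ with
\[
|g-\xi-c_n|\le Cn^{-1}\log n\quad\text{on }V_n\cap\{|\xi|\le3\}.
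\]
On $V_n\cap\{\xi>2\}$ the function $g$ is superharmonic, so $g\ge c_n+2-o(1)$ there. In the same way, $g\le c_n-2+o(1)$ on $V_n\cap\{\xi<-2\}$.

It remains to bound $c_n$. Uniformly in $|t|\le1$, the number of sites with $\xi>t$ is $n^2\operatorname{Area}\{\xi>t\}+O(n)$. The derivative of this area in $t$ is bounded away from zero, and at $t=0$ the count is $k+O(n)$. On the other hand, $\#\{g>0\}\le k\le\#\{g\ge0\}$ by the normalization of $g$. These facts force $|c_n|\le Cn^{-1}\log n$, and (c) follows.
\end{proof}

\section{Sharpness on the cylinder}\label{sec5}

The upper bounds in Proposition \ref{prop-sharp} follow from Theorem \ref{th1}(a), as noted in Example \ref{ex}. For the lower bounds we return to the identity \eqref{id}. Here $\gamma=1/n$, $R=C\log n$ and $V\sm S_m=\{x_2\ge h+m\}$.

\begin{proof}[Proof of Proposition \ref{prop-sharp}]
Let $\ell=\lceil\log^2n\rceil$. Call a set \emph{flat} if it contains every site with $x_2\le h-\ell$ and no site with $x_2\ge h+\ell$. By Example \ref{ex}, both $B$ and $B^+$ are flat with probability at least $1-n^{-10}$ when $n$ is large. For $B^+$, we use that $X$ is adjacent to $B$ when the bottom row is blue.

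\medskip\noindent Step 1: The right side of \eqref{id} is at least $c\log n$.

If $B^+$ is flat, then $|Y_2-h|\le\ell$, and $v(x)\le(x_2-h+\ell)^+/n$ by the maximum principle. So, given $B$ and $X$, the site $Y$ takes each value with probability at most $C\ell/n$. At most $C\ell\sqrt n$ of its possible values lie within distance $\sqrt n$ of $X$. Thus $\dist(X,Y)>\sqrt n$ with probability tending to one. On that event $\calR(X,Y)\ge c\log n$, by the Nash-Williams inequality \cite[Chapter 2]{LyP}.

\medskip\noindent Step 2: The left side of \eqref{id} is at most $C+C\,\E_\pi W(B)$.

Let $\chi(x)=((x_2-h+1)^+)^2$. Below the top row, $\Delta\chi\ge0$, and $\Delta\chi=2$ where $x_2\ge h$. If $B$ is flat, \eqref{dynkin} therefore gives
\[
2\lan u,1_{V\sm B^*}\ran\le\E[\chi(X)\mid B],
\]
and $X_2\le h+\ell$. For any $B$ we have $\lan u,1\ran\le R|V|$. Using \eqref{q} with $r=\lfloor m/2\rfloor$, we obtain
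\begin{align*}
\E_\pi\lan u,1_{V\sm B^*}\ran
&\le C+C\sum_{m=4}^{\ell}m\,\PP_\pi(X\notin S_m)\\
&\le C+\frac Cn\sum_{m\ge1}a_m\le C+C\,\E_\pi W(B).
\end{align*}
The same argument, applied to the chain $\tilde B_t=V\sm B_t^+$, bounds $\E_\pi\lan v,1_{B^*}\ran$. Together with Step 1, this shows that $\E_\pi W(B)\ge c\log n$ for large $n$.

\medskip\noindent Step 3: The number of misplaced sites.

Let $s_0=J\gamma\sqrt R$, where $J\ge1$ is a constant. Since $|g|\le1$,
\[
\E_\pi W(B)\le s_0\,\E_\pi|B\triangle B^*|+\int_{s_0}^1\E_\pi\#\{x\in B\triangle B^*:|g(x)|\ge s\}\,ds .
\]
By Theorem \ref{th1}(b), the integral is at most $CRe^{-cJ}+o(1)$. Here, for $s>H$, we bound the integrand by its value at $H$. Choose $J$ so large that the integral is at most half of the lower bound in Step 2. Then
\[
\E_\pi|B\triangle B^*|\ge\frac{c\log n}{s_0}\ge c\,n\sqrt{\log n}.\qedhere
\]
\end{proof}

\end{document}
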